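\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\LL}{{\mathbb{L}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\EEE}{{\mathcal{E}}}
\newcommand{\MMM}{{\mathcal{M}}}
\newcommand{\spin}{{\mathbf{S}}}

\begin{document}

\title[Spin correlations in the honeycomb RVB state]
{Spin correlations decay exponentially in the honeycomb resonating valence bond state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spin-$\frac12$ nearest-neighbor resonating valence bond state on the
honeycomb lattice has exponentially decaying spin correlations, uniformly in the domain and
in the positive bond amplitudes. This was predicted in the physics literature and observed
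numerically \cite{DDR, PDD}. The same holds for spin $S$ on every bipartite lattice whose
connective constant is less than $2S+1$.
\end{abstract}

\maketitle

\section{Main}
\label{Main}

Anderson \cite{A} proposed resonating valence bond (RVB) states as models of quantum
antiferromagnets without magnetic order. This note shows that the nearest-neighbor RVB state
on the honeycomb lattice lacks such order in a strong sense: its spin correlations decay
exponentially, at an explicit rate.

Let $G = (V,E)$ be a finite simple graph whose set $\MMM$ of perfect matchings is nonempty,
and write $d$ for the graph distance in $G$. Fix {\em amplitudes} $w: E \to (0,\infty)$ and
put $w(M) := \prod_{e \in M} w(e)$ for $M \in \MMM$. The most studied case is $w \equiv 1$.

Fix a spin $S \in \{\frac12, 1, \frac32, \dots\}$ and set $g := 2S+1$. To each vertex $x$ we
attach the $g$-dimensional irreducible unitary representation $H_x$ of $\SU(2)$, realized on
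the homogeneous polynomials of degree $2S$ in two variables $u_x, v_x$. The spin operators on
$H_x$ are $\spin_x = (S^1_x, S^2_x, S^3_x)$. The invariant line of $H_x \otimes H_y$ is
spanned by the {\em singlet} $\Delta_{xy}^{2S}$, where
\begin{equation}
\Delta_{xy} := u_x v_y - u_y v_x .
\end{equation}
Whenever spins are involved, we assume that {\em $G$ is bipartite or $S$ is an integer}. In
the first case we color $V$ black and white, and list the black end of each edge first. In the
second case $\Delta_{xy}^{2S}$ is symmetric in $x$ and $y$. Either way, a matching
$M \in \MMM$ determines a product of minors
\begin{equation}
\prod_{xy \in M} \Delta_{xy}^{2S} \in \bigotimes_{x \in V} H_x ,
\end{equation}
as in Rumer, Teller, and Weyl \cite{RTW}. Dividing this product by its norm gives the
{\em valence bond state} $|M\rangle$. The {\em RVB state} and its expectations are
\begin{equation}
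\psi := \sum_{M \in \MMM} w(M) \, |M\rangle, \qquad
\langle O \rangle := \frac{\langle \psi | O | \psi \rangle}{\langle \psi | \psi \rangle}.
\end{equation}
For $S = \frac12$ on the honeycomb lattice, Chayes, Chayes, and Kivelson \cite{CCK} proved
that the vectors $|M\rangle$ form a basis for the ground states of a local antiferromagnetic
Hamiltonian, the Klein model.

The vectors $|M\rangle$ are not orthogonal, and this is what makes $\psi$ hard to analyze.
Superimposing two matchings $M, N \in \MMM$ partitions $V$ into {\em loops}: cycles which
alternate between $M$ and $N$, and common edges, which count as loops of length $2$. Let
$\ell(M,N)$ be the number of loops, and let $\PP$ be the probability measure on
$\MMM \times \MMM$ proportional to
\begin{equation}
\label{weight}
\wt(M,N) := w(M) \, w(N) \, g^{\ell(M,N)}.
\end{equation}
This measure makes sense for any real $g > 0$; at $g = 1$ it is the double-dimer model.
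For $S = \frac12$, the loop calculus of Sutherland \cite{Su} (see also \cite{KS, LDA}) gives
\begin{equation}
\label{sutherland}
\langle \spin_x \cdot \spin_y \rangle =
\pm \tfrac34 \, \PP(\text{$x$ and $y$ lie on the same loop}),
\end{equation}
with a plus sign when $x$ and $y$ have the same color.

Since the work of Kohmoto and Shapir \cite{KS} and of Liang, Dou\c{c}ot, and Anderson
\cite{LDA} in 1988, it has been expected that \eqref{sutherland} decays exponentially on
two-dimensional lattices. Damle, Dhar, and Ramola \cite{DDR} state this prediction for the
honeycomb lattice, and their reduction of RVB states to interacting dimer models presupposes
it. Patil, Dasgupta, and Damle \cite{PDD} observed short-range spin correlations on this
lattice by Monte Carlo simulation.

The standard Peierls estimate just fails to prove the prediction. Suppose that $w \equiv 1$
and that all degrees are at most $z$. Given $M$, a prescribed alternating cycle of length $2k$
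is a loop with probability at most $g^{1-k}$, and at most $(z-1)^{k-1}$ such cycles pass
through a given vertex. This yields exponential decay when $g > z-1$. On the honeycomb lattice
with $S = \frac12$ we have $g = z-1 = 2$, and the estimate says nothing. Our main result
settles this case.

\begin{theorem}
\label{honeycomb}
For each $\rho > \cos(\pi/8) = 0.9238\ldots$ there is a constant $C$ with the following
property. Let $S = \frac12$, and let $G$ be a finite subgraph of the honeycomb lattice or of a
honeycomb torus. Then for all amplitudes $w$ and all vertices $x, y$ we have
\begin{equation}
|\langle \spin_x \cdot \spin_y \rangle| \leq C \rho^{\,d(x,y)}.
\end{equation}
\end{theorem}

Theorem~\ref{honeycomb} comes from an inequality which holds on every graph. For $k \geq 2$,
let $c(x,k)$ be the number of oriented cycles of length $2k$ in $G$ which pass through $x$.

\begin{theorem}
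\label{square-root}
For any finite graph $G$ with a perfect matching, any amplitudes $w$, any real $g > 0$, any
vertex $x$, and any $k \geq 2$, we have
\begin{equation}
\PP(\text{the loop through $x$ has length $2k$}) \leq g^{1-k} \sqrt{c(x,k)}.
\end{equation}
\end{theorem}

To state the general consequences of this bound, let $\LL$ be an infinite connected graph of
bounded degree, and let $\sigma_n$ be the largest number of $n$-step self-avoiding walks
starting from a vertex of $\LL$. This sequence is submultiplicative, so the
{\em connective constant} $\mu := \lim_n \sigma_n^{1/n} \geq 1$ exists. We say that $G$ is
{\em modeled on} $\LL$ if it is a subgraph of a graph covered by $\LL$. This allows periodic
boundary conditions, boundaries of any shape, and holes. An operator is {\em magnetic} if its
average under conjugation by the diagonal action of $\SU(2)$ is zero. Spin components,
quadrupole moments, and the components of $\spin_x \times \spin_y$ are all magnetic.

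\begin{theorem}
\label{general}
Suppose that $\mu < g = 2S+1$, and let $\mu/g < \rho < 1$. There is a constant
$C = C(\LL, S, \rho)$ such that the following hold for all $G$ modeled on $\LL$ and all
amplitudes $w$.
\begin{enumerate}
\item[(a)] If $A$ and $B$ act on disjoint nonempty sets of vertices $X$ and $Y$, and $A$ is
magnetic, then
\begin{equation}
|\langle AB \rangle| \leq C \, |X| \, g^{|X|+|Y|} \, \|A\| \, \|B\| \, \rho^{\,d(X,Y)}.
\end{equation}
\item[(b)] Let $K \geq 2$. Partition $\MMM$ into nonempty classes $\MMM_1, \dots, \MMM_r$ in
such a way that $M$ and $N$ are in the same class whenever all loops of $(M,N)$ have length
less than $2K$. Put $\psi_a := \sum_{M \in \MMM_a} w(M) |M\rangle$. Then the Gram matrix of the
unit vectors $\psi_a / \|\psi_a\|$ differs from the identity by at most
$\exp(C |V| \rho^K) - 1$ in operator norm.
\end{enumerate}
\end{theorem}

We list some cases which Theorem~\ref{general} covers, and some which it does not.
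\begin{itemize}
\item Suppose that $\LL$ contains a cycle, has finitely many vertex orbits, and has all degrees
at most $2S+2$. Then $\mu < g$ (Lemma~\ref{strict}). So the theorem applies with
$S = \frac12$ to every trivalent bipartite lattice in any dimension, such as the
square-octagon and hyperhoneycomb lattices. It applies with $S = 1$ to the square, kagome,
and diamond lattices, and with $S = 2$ to the triangular and cubic lattices. In each of these
examples the Peierls estimate gives no decay.
\item On an $L \times L$ honeycomb torus, the matchings fall into {\em winding sectors}
\cite{RK}. Orient all edges from black to white; then $M$ and $N$ are in the same sector when
the $1$-cycle $M - N$ is null-homologous. Cycles of length less than $2L$ are contractible, so
part (b) applies with $K = L$. The normalized spin-$\frac12$ RVB states of all the sectors are
therefore orthonormal up to an error $O(L^2 \rho^L)$. Quantum dimer models treat these sectors
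as exactly orthogonal. Raman, Moessner, and Sondhi \cite{RMS} controlled overlaps of valence
bond states by subdividing the edges of the lattice many times; part (b) needs no subdivision.
\item Some restriction on $\LL$ should be necessary. The simulations of Albuquerque, Alet, and
Moessner \cite{AAM} find N\'eel order for $S = \frac12$ on the diamond lattice, whose degree is
$4 = 2S+3$.
\item The square lattice has $\mu > 2$, so we obtain no decay there for $S = \frac12$, although
it is expected \cite{KS, LDA}. We also make no claim about correlations between rotation
invariant operators. On the honeycomb lattice these appear to decay as a power \cite{PDD}.
\end{itemize}

Comparison with self-avoiding walks is a familiar tool for valence bond states. Kennedy, Lieb,
and Tasaki \cite{KLT} used walk expansions to prove exponential decay for the AKLT state, which
is a single product of singlets. What is new here is the square root in
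Theorem~\ref{square-root}. A long loop can be broken into common edges in two ways, by keeping
$M$ or by keeping $N$. To undo the first operation one needs only the even steps of the loop,
and to undo the second one needs only the odd steps. The Cauchy--Schwarz inequality lets us use
both operations at once, so that the cost of specifying the loop is shared between them.

\section{Proof of Theorem~\ref{square-root}}
\label{Loops}

We begin by splitting the uniform measure on a set of words into two factors. The following
lemma is a form of Kraft's inequality. The same factorization is standard for the transcripts
of two-party communication protocols (see \cite{BJKS}).

\begin{lemma}
\label{split}
Let $\Gamma$ be a nonempty finite set of words of length $n$, and let
$J \subseteq \{1, \dots, n\}$. There are functions $\alpha, \beta: \Gamma \to (0,1]$ with
$\alpha \beta \equiv 1/|\Gamma|$ such that every subset $\Gamma' \subseteq \Gamma$ satisfies
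the following.
\begin{enumerate}
\item[(i)] If any two distinct words of $\Gamma'$ first differ at a position in $J$, then
$\sum_{\gamma \in \Gamma'} \alpha(\gamma) \leq 1$.
\item[(ii)] If any two distinct words of $\Gamma'$ first differ at a position outside $J$, then
$\sum_{\gamma \in \Gamma'} \beta(\gamma) \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p = p_1 \cdots p_i$ is a prefix of a word of $\Gamma$, let $\nu(p)$ be the number of words
of $\Gamma$ which begin with $p$, and define
\begin{equation}
\alpha(p) := \prod_{j \leq i, \ j \in J} \frac{\nu(p_1 \cdots p_j)}{\nu(p_1 \cdots p_{j-1})},
\qquad
\beta(p) := \prod_{j \leq i, \ j \notin J} \frac{\nu(p_1 \cdots p_j)}{\nu(p_1 \cdots p_{j-1})}.
\end{equation}
For a full word $\gamma \in \Gamma$, the product $\alpha(\gamma)\beta(\gamma)$ telescopes to
$1/|\Gamma|$.

Let $\Gamma'$ be a nonempty set as in (i). Write $\Gamma'_j$ for the set of length $j$ prefixes
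of its words, and put $s_j := \sum_{p \in \Gamma'_j} \alpha(p)$, so that $s_0 = 1$. If
$j \in J$, then for each $p \in \Gamma'_{j-1}$ the ratios $\nu(pa)/\nu(p)$ sum to $1$ over all
letters $a$, and hence $s_j \leq s_{j-1}$. If $j \notin J$, then each $p \in \Gamma'_{j-1}$ has
exactly one extension in $\Gamma'_j$. This extension has the same value of $\alpha$, and hence
$s_j = s_{j-1}$. Thus $s_n \leq 1$, which is (i). Replacing $J$ by its complement gives (ii).
\end{proof}

For later use in Theorem~\ref{general}(b), we treat several loops at once and allow an extra
weight on each matching. Fix distinct vertices $z_1, \dots, z_m$ and integers
$k_1, \dots, k_m \geq 2$. Let $\EEE \subseteq \MMM \times \MMM$ be any set of pairs in which
$z_1, \dots, z_m$ lie on distinct loops, of lengths $2k_1, \dots, 2k_m$ respectively. We call
these loops {\em marked}. For $(M,N) \in \EEE$, let $N^\flat$ be the matching which agrees with
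$M$ on the marked loops and with $N$ elsewhere. Similarly, let $M^\flat$ agree with $N$ on the
marked loops and with $M$ elsewhere. Define
\begin{equation}
\pi_1(M,N) := (M, N^\flat), \qquad \pi_2(M,N) := (M^\flat, N).
\end{equation}
Each of these maps turns the $i$th marked loop into $k_i$ loops of length $2$, and leaves the
unmarked loops unchanged.

\begin{lemma}
\label{two-ways}
Put $\kappa := \prod_{i=1}^m g^{1-k_i} \sqrt{c(z_i,k_i)}$. Every function
$f: \MMM \to [0,\infty)$ satisfies
\begin{equation}
\label{two-ways-inequality}
\sum_{(M,N) \in \EEE} f(M) f(N) \, \wt(M,N) \leq \kappa \sqrt{Z_1 Z_2},
\end{equation}
where
\begin{equation*}
Z_1 := \sum_{(M,N) \in \pi_1(\EEE)} f(M)^2 \, \wt(M,N), \qquad
Z_2 := \sum_{(M,N) \in \pi_2(\EEE)} f(N)^2 \, \wt(M,N).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\EEE$ is nonempty. For $(M,N) \in \EEE$ we have
$w(M^\flat) w(N^\flat) = w(M) w(N)$, and both $\pi_1$ and $\pi_2$ raise the number of loops by
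$h := \sum_i (k_i - 1)$. Therefore
\begin{equation}
\label{geometric-mean}
\wt(M,N) = g^{-h} \sqrt{\wt(M,N^\flat) \, \wt(M^\flat,N)}.
\end{equation}

Traverse the $i$th marked loop as $z_i = x_{i,0}, x_{i,1}, \dots, x_{i,2k_i-1}$, starting along
an edge of $M$. Thus $x_{i,j}$ is the $M$-partner of $x_{i,j-1}$ when $j$ is odd, and is its
$N$-partner when $j$ is even. Concatenate the $m$ lists $x_{i,1}, \dots, x_{i,2k_i-1}$ into one
word $\gamma(M,N)$, and let $\Gamma$ be the set of all words obtained from $\EEE$ in this way.
These words have a common length, and
\begin{equation}
\label{word-count}
|\Gamma| \leq \prod_{i=1}^m c(z_i,k_i).
\end{equation}
Let $J$ be the set of positions occupied by the letters $x_{i,j}$ with $j$ even, and take
$\alpha$ and $\beta$ from Lemma~\ref{split}.

Consider a fiber of $\pi_1$ in $\EEE$. All of its pairs have the same $M$ and the same
$N^\flat$. The word $\gamma(M,N)$ determines $N$ on the marked loops, and $N = N^\flat$
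elsewhere, so distinct pairs in the fiber have distinct words. Two such words cannot first
differ at a letter $x_{i,j}$ with $j$ odd, because that letter is determined by $M$ and
$x_{i,j-1}$. By Lemma~\ref{split}(i), the sum of $\alpha(\gamma(M,N))$ over the fiber is at
most $1$. Summing over the fibers gives
\begin{equation}
\label{first-half}
\sum_{(M,N) \in \EEE} \alpha(\gamma(M,N)) \, f(M)^2 \, \wt(M,N^\flat) \leq Z_1 .
\end{equation}
On a fiber of $\pi_2$ the matchings $M^\flat$ and $N$ are fixed. The words are again distinct,
and now each letter $x_{i,j}$ with $j$ even is determined by its predecessor. So
Lemma~\ref{split}(ii) gives
\begin{equation}
\label{second-half}
\sum_{(M,N) \in \EEE} \beta(\gamma(M,N)) \, f(N)^2 \, \wt(M^\flat,N) \leq Z_2 .
\end{equation}

By \eqref{geometric-mean} and the identity $\alpha\beta \equiv 1/|\Gamma|$, each term on the
left of \eqref{two-ways-inequality} equals $g^{-h} \sqrt{|\Gamma|}$ times the geometric mean of
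the corresponding terms of \eqref{first-half} and \eqref{second-half}. The Cauchy--Schwarz
inequality bounds their sum by $g^{-h} \sqrt{|\Gamma| \, Z_1 Z_2}$, and \eqref{word-count}
shows that $g^{-h} \sqrt{|\Gamma|} \leq \kappa$.
\end{proof}

To deduce Theorem~\ref{square-root}, take $m = 1$, $z_1 = x$, $k_1 = k$, and $f \equiv 1$, and
let $\EEE$ be the event that the loop through $x$ has length $2k$. Both $Z_1$ and $Z_2$ are at
most the total weight of $\MMM \times \MMM$. Dividing \eqref{two-ways-inequality} by this total
weight gives $\PP(\EEE) \leq g^{1-k}\sqrt{c(x,k)}$. \qed

\section{Proofs of Theorems~\ref{honeycomb} and~\ref{general}}
\label{Spins}

We pass from loops to spins by the usual overlap rules \cite{Su, LDA}. We include a proof in
the generality that we need.

\begin{lemma}
\label{overlap}
Let $M, N \in \MMM$.
\begin{enumerate}
\item[(i)] We have $\langle M | N \rangle = g^{\ell(M,N) - |V|/2}$. In particular,
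$\psi \neq 0$ and each $\psi_a \neq 0$.
\item[(ii)] If $O$ acts on the vertex set $U$, then
$|\langle M | O | N \rangle| \leq g^{|U|} \, \|O\| \, \langle M | N \rangle$.
\item[(iii)] Let $A$ and $B$ be as in Theorem~\ref{general}(a). If no loop of $(M,N)$ meets both
$X$ and $Y$, then $\langle M | AB | N \rangle = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Schur's Lemma, the coefficient matrix of a normalized singlet with respect to orthonormal
bases is $g^{-1/2}$ times a unitary matrix $Q$. If $G$ is bipartite, we absorb $Q$ into the
choice of basis at the white vertices. If $S$ is an integer, we start with the same basis at
every vertex. Then $Q$ is symmetric, so $Q = RR^{T}$ for some unitary $R$, and we change every
basis by $R$. In both cases we obtain an orthonormal basis $e_1, \dots, e_g$ of each $H_x$ in
which the normalized singlet on every edge is $g^{-1/2} \sum_i e_i \otimes e_i$. Indexing the
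product basis by labelings $\eta: V \to \{1, \dots, g\}$, we get
\begin{equation}
|M\rangle = g^{-|V|/4} \sum_{\eta} |\eta\rangle,
\end{equation}
where $\eta$ runs over the labelings which are constant on each edge of $M$. A labeling occurs
for both $M$ and $N$ exactly when it is constant on each loop. This proves (i).

Similarly, $g^{|V|/2} \langle M | O | N \rangle$ is the sum of
$\langle \eta | O | \eta' \rangle$ over the pairs such that $\eta$ is constant on the edges of
$M$, $\eta'$ is constant on the edges of $N$, and $\eta = \eta'$ outside $U$. The vertices of
$U$ cut the loops which meet $U$ into $|U|$ arcs in total. A pair $(\eta,\eta')$ as above is
determined by one label for each arc and one label for each remaining loop. So there are at
most $g^{|U| + \ell(M,N)}$ terms, each of modulus at most $\|O\|$. This proves (ii).

For (iii), let $V'$ be the union of the loops which meet $X$, so that $X \subseteq V'$ and
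$Y \subseteq V \setminus V'$. Both matchings restrict to perfect matchings $M', N'$ of $V'$.
Hence $\langle M | AB | N \rangle$ has $\langle M' | A | N' \rangle$ as a factor. The vectors
$|M'\rangle$ and $|N'\rangle$ are $\SU(2)$-invariant, so this factor does not change when $A$
is replaced by its average under conjugation. That average is zero.
\end{proof}

We now prove Theorem~\ref{general}. An oriented cycle of length $2k$ through $x$ is determined
by a self-avoiding walk of $2k-1$ steps from $x$. Distinct self-avoiding walks from $x$ lift to
distinct self-avoiding walks from a fixed preimage of $x$ in $\LL$, so
$c(x,k) \leq \sigma_{2k-1}$. Since $g\rho > \mu \geq 1$, there is a constant $C_0$ with
$\sigma_{2k-1} \leq C_0^2 \, (g\rho)^{2k}$ for all $k$. Put
$C := \max\{ g C_0/(1-\rho), \, 1/\rho \}$. Then
\begin{equation}
\label{tail}
\sum_{k \geq K} g^{1-k} \sqrt{c(x,k)} \leq C \rho^K
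\qquad \text{for all $x \in V$ and $K \geq 2$.}
\end{equation}

For part (a), expand both copies of $\psi$ in $\langle AB \rangle$ and apply
Lemma~\ref{overlap}. This gives
\begin{equation}
|\langle AB \rangle| \leq g^{|X|+|Y|} \, \|A\| \, \|B\| \;
\PP(\text{some loop meets both $X$ and $Y$}).
\end{equation}
A loop which meets both sets has length at least $2d(X,Y)$. If $d(X,Y) \geq 2$, then
Theorem~\ref{square-root} and \eqref{tail}, summed over $x \in X$, bound the probability by
$C |X| \rho^{\,d(X,Y)}$. If $d(X,Y) = 1$, the same bound holds because $C\rho \geq 1$.

For part (b), take complex numbers $t_1, \dots, t_r$ and set $f(M) := |t_a|$ for
$M \in \MMM_a$. By Lemma~\ref{overlap}(i),
\begin{equation}
D := g^{|V|/2} \sum_{a} |t_a|^2 \|\psi_a\|^2
= \sum_{a} \sum_{M,N \in \MMM_a} |t_a|^2 \, \wt(M,N).
\end{equation}
Call a loop {\em long} if its length is at least $2K$. Two matchings from different classes
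form at least one long loop, so
\begin{equation}
\label{off-diagonal}
g^{|V|/2} \Big| \sum_{a \neq b} \overline{t_a} \, t_b \, \langle \psi_a | \psi_b \rangle \Big|
\leq \sum_{(M,N) \text{ with a long loop}} f(M) f(N) \, \wt(M,N).
\end{equation}
Fix a total order on $V$. The {\em type} of a pair $(M,N)$ is the set
$\{(z_1,k_1), \dots, (z_m,k_m)\}$ recording the least vertex and half the length of each long
loop. Let $\EEE$ be the set of all pairs of a given nonempty type. Since $K \geq 2$, the pairs
in $\pi_1(\EEE)$ and $\pi_2(\EEE)$ have no long loops, so each of them consists of two
matchings from the same class. Hence $Z_1, Z_2 \leq D$ in Lemma~\ref{two-ways}, and this type
contributes at most $\kappa D$ to the right side of \eqref{off-diagonal}. By \eqref{tail}, the
sum of $\kappa$ over all nonempty types is at most
\begin{equation}
\prod_{x \in V} \Big( 1 + \sum_{k \geq K} g^{1-k} \sqrt{c(x,k)} \Big) - 1
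\leq \exp(C |V| \rho^K) - 1 .
\end{equation}
We conclude that
\begin{equation}
\Big| \sum_{a \neq b} \overline{t_a} \, t_b \, \langle \psi_a | \psi_b \rangle \Big|
\leq \big( \exp(C |V| \rho^K) - 1 \big) \sum_a |t_a|^2 \|\psi_a\|^2
\end{equation}
for all $t_1, \dots, t_r$. As the Gram matrix is Hermitian, this is the required bound in
operator norm, and Theorem~\ref{general} is proved. \qed

\medskip

For Theorem~\ref{honeycomb}, we use the theorem of Duminil-Copin and Smirnov \cite{DS} that the
connective constant of the honeycomb lattice is
\begin{equation}
\mu = \sqrt{2 + \sqrt{2}} = 2\cos(\pi/8).
\end{equation}
With $g = 2$ this gives $\mu/g = \cos(\pi/8)$. We may assume that $\rho < 1$ and $x \neq y$.
Apply Theorem~\ref{general}(a) to $A = S^i_x$ and $B = S^i_y$, and add the three bounds for
$i = 1,2,3$. \qed

\medskip

The exact value of $\mu$ is needed only for the rate. Exponential decay itself follows from the
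next lemma, which also justifies the examples in Section~\ref{Main}. It is a known fact (see
Grimmett and Li \cite{GL}), and we recall the short argument.

\begin{lemma}
\label{strict}
Let $g \geq 2$ be an integer. If $\LL$ contains a cycle, has finitely many vertex orbits under
its automorphism group, and has all degrees at most $g+1$, then $\mu < g$.
\end{lemma}

\begin{proof}
A directed edge $(x,y)$ has at most $g^n$ self-avoiding continuations by $n$ further steps. We
claim that it has fewer for all large $n$. Delete the edge $xy$ and let $T$ be the component of
$y$. If $T$ contains $x$ or a cycle, then some nonbacktracking continuation of $(x,y)$ repeats a
vertex. Otherwise $T$ is a tree, joined to the rest of $\LL$ only by $xy$. Every vertex of $\LL$
is within a bounded distance of a cycle, so $T$ is finite and some continuation reaches a dead
end. The claim follows in both cases.

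There are finitely many orbits of directed edges, so a single $n$ works for all of them. Then
$\sigma_{1+jn} \leq (g+1)(g^n - 1)^j$ for all $j$, and hence
$\mu \leq (g^n-1)^{1/n} < g$.
\end{proof}

\end{document}
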